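\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bbF}{\mathbb{F}}
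\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dual}{\mathrm{d}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\WProp}{\mathsf{WProp}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Dk}{\mathsf{D}(k)}
\newcommand{\Ho}{\mathsf{Ho}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Morita and Dwyer-Kan Homotopy Theory of Wheeled Props}
\author{Claude}
\date{Autonomous unpublished manuscript}

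\begin{abstract}
We show that strict wheeled props in symmetric spectra, up to Morita equivalence, form the $\infty$-category of all rigid $2$-rings, i.e., of small idempotent complete stable symmetric monoidal $\infty$-categories with duals. The linear analogue holds for dg wheeled props over a field of characteristic zero. Up to Dwyer-Kan equivalence, wheeled props are rigid $2$-rings with a chosen set of generators, subject to exactly one condition on the circle-equivariant dimension of each generator. Both homotopy theories come from left proper combinatorial model categories, whose fibrant objects we determine.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the homotopy theory of wheeled props and its relation to duality in higher category theory. A homotopy theory of strict enriched structures matters mostly through the higher categorical objects that it presents. Simplicial categories, with the Dwyer-Kan model structure of \cite{bergner}, present $\infty$-categories \cite{htt}. Up to Morita equivalence, spectral categories present idempotent complete stable $\infty$-categories \cite{bgt}, and dg categories present their linear analogues \cite{cohn,tabuada}.

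Allowing several inputs leads to simplicial operads, which present $\infty$-operads \cite{cm}. Allowing several outputs as well leads to properads. These present enriched $\infty$-properads over a field of characteristic zero and over symmetric spectra \cite{ch}.

Wheeled props \cite{mms,yj} have one more operation, which abstracts the trace. Yau \cite{yau} introduced Dwyer-Kan equivalences in the category $\WProp(\M)$ of wheeled props, with varying colors, in a monoidal model category $\M$. That paper leaves open what the resulting homotopy theory presents. Since traced categories embed in compact closed categories \cite{jsv}, one expects symmetric monoidal $\infty$-categories with duals. However, there is a difficulty with no counterpart for categories or operads. The dimension of a dualizable object $X$ in a symmetric monoidal $\infty$-category is a whole family
\[\dim(X) : BS^1 \longrightarrow \End(\one)\]
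of endomorphisms of the unit \cite{tft,tv}. The dimension of a color in a wheeled prop is a single element of a strictly commutative monoid.

Our first main result says that, in the stable setting, this difficulty disappears up to Morita equivalence. A \emph{rigid $2$-ring} is a small idempotent complete stable $\infty$-category with a biexact symmetric monoidal structure in which every object is dualizable. A spectral or dg wheeled prop $P$ has a rigid $2$-ring $\Perf(P)$ of perfect modules. It is generated by the colors of $P$, and the entries of $P$ are the mapping objects between tensor products of colors. A map $P \to Q$ is a \emph{Morita equivalence} if it is an entrywise weak equivalence and the colors of $P$ generate $\Perf(Q)$ under tensor products, duals, shifts, cones, and retracts. The following is proved as Theorem \ref{thm:morita}.

\begin{maintheorem}\label{A}
Let $\M$ be the category of symmetric spectra (resp., of chain complexes over a field $k$ of characteristic zero). Then $P \mapsto \Perf(P)$ identifies the localization of $\WProp(\M)$ at the Morita equivalences with the $\infty$-category of all rigid $2$-rings (resp., all $k$-linear rigid $2$-rings).
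\end{maintheorem}

For example, compact genuine $G$-spectra for a compact Lie group $G$, and perfect complexes on a quasi-compact quasi-separated scheme, are the perfect modules over strict wheeled props. On a suitable set of generators, the tensor product, the symmetry, and the traces can therefore be made strict all at once. Tensor functors, and all higher homotopies between them, are also recovered from strict maps.

Our second main result identifies the Dwyer-Kan homotopy theory, where the difficulty does not disappear. It holds over every \emph{rectifying} model category (Def.\ \ref{def:rectifying}), stable or not. Call a dualizable object \emph{strictifiable} if it is the value at a point of a symmetric monoidal functor on the ordinary category of oriented $1$-dimensional cobordisms. The following combines Theorems \ref{thm:obstruction} and \ref{thm:dk}.

\begin{maintheorem}\label{B}
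Let $\M$ be a rectifying model category with underlying $\infty$-category $\V$.
\begin{enumerate}
\item The localization of $\WProp(\M)$ at the Dwyer-Kan equivalences is the $\infty$-category of pairs $(\cC,E)$, where $\cC$ is a rigidly generated $\V$-algebra (Def.\ \ref{def:rigid}) and $E$ is a generating set of equivalence classes of strictifiable objects.
\item A dualizable object $X$ is strictifiable if and only if the map from the free $E_\infty$-monoid on $BS^1$ to $\End(\one)$ induced by $\dim(X)$ factors, as an $E_\infty$-map, through the monoid $\bbN$ of components.
\end{enumerate}
\end{maintheorem}

Over $k$ the condition in (2) is the vanishing of classes $\dim_i(X) \in \pi_{2i}\End(\one)$ for $i \geq 1$. A finite spectrum satisfies it exactly when its Euler characteristic is $0$ or $1$. See Section \ref{sec:examples}.

Our third main result, proved as Theorems \ref{thm:model} and \ref{thm:fibrant}, provides model categories for both homotopy theories. Write $U$ for the free wheeled prop on one color.

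\begin{maintheorem}\label{C}
For $\M$ as in Theorem \ref{A}, the Dwyer-Kan equivalences and the Morita equivalences are each the weak equivalences of a left proper combinatorial model structure on $\WProp(\M)$. The trivial fibrations are the entrywise trivial fibrations that are surjective on colors. An object $P$ is fibrant if and only if it is entrywise fibrant and every map $U \to P$ in the homotopy category is represented by a color of $P$.
\end{maintheorem}

The last condition is not automatic. For this reason the model structure on dg wheeled props asserted in \cite{yau}, in which every object is fibrant, does not exist (Example \ref{ex:notfibrant}). Theorem \ref{C} keeps the weak equivalences and cofibrations of \cite{yau} and corrects the fibrations. Corollary \ref{cor:properads} gives such model structures for dg wheeled properads and wheeled operads. The category of simplicial sets is not rectifying, and we make no claim about simplicial wheeled props.

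The proofs of Theorems \ref{A} and \ref{B} pass through an intermediate $\infty$-category:
\[\WProp(\M) \longrightarrow \cE \longrightarrow \Rig_\V .\]
Here $\Rig_\V$ consists of the rigidly generated $\V$-algebras, and an object of $\cE$ is such an algebra together with a generating family of strictified objects. The first functor inverts the color-preserving weak equivalences. The second one forgets the family. Although an object can be strictified in many inequivalent ways, we show that the second functor is a localization onto a full subcategory. We then compute the obstruction to strictifying an object. In the stable case it depends only on the class in $K_0$, so it vanishes on $X \oplus \Sigma X$. The use of such objects goes back to Thomason's work on dense subcategories \cite{thomason}.

Several ingredients are known. Wheeled props are described as lax monoidal functors on cobordisms in \cite{dhr,raynor,ssr}. The passage from a lax monoidal functor on a category with duals to a symmetric monoidal category under it is Lurie's unfolding; see \cite{tft} (3.3) and \cite{hn}. We use it in the module-theoretic form of \cite{ha,mnn}. The bordism $\infty$-category is compared with its homotopy category in \cite{steinebrunner}, and free rigid categories are studied in \cite{bhr,ramzi}. A model structure on closed tensor dg categories is constructed in \cite{moriya}. To our knowledge Theorems \ref{A}, \ref{B}, and \ref{C} are new.

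Section \ref{sec:wheeled} recalls wheeled props and rectification for a fixed set of colors. Section \ref{sec:modules} constructs $\cE$ and the first functor above. Section \ref{sec:strict} computes the obstruction. The two localizations are identified in Section \ref{sec:homotopy}, and the model structures are built in Section \ref{sec:model}.

\section{Wheeled Props and Cobordisms}\label{sec:wheeled}

This section collects definitions and known results. We use the language of \cite{htt,ha} and form localizations of large categories in a larger universe. The $\infty$-category of spaces is $\cS$, and $k$ is always a field of characteristic zero.

\subsection{Colored Cobordisms}

\begin{definition}
For a set $\fC$ of colors, $\Cob_\fC$ is the following symmetric monoidal category.
\begin{itemize}
\item Objects are finite words in the letters $c^+$ and $c^-$ for $c \in \fC$, viewed as oriented $0$-manifolds with colored points. The tensor product is concatenation.
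\item Morphisms are diffeomorphism classes of compact oriented $1$-dimensional cobordisms whose components are colored compatibly with the boundary.
\end{itemize}
Every word $b$ has a dual $b^\vee$, obtained by reversing the signs. For a single color we write $\Cob$.
\end{definition}

\begin{definition}\label{def:wprop}
Let $\M$ be a bicomplete closed symmetric monoidal category.
\begin{enumerate}
\item A \emph{$\fC$-colored wheeled prop} in $\M$ is a lax symmetric monoidal functor $P : \Cob_\fC^\op \to \M$. Its values are its \emph{entries}. These form a category $\WProp_\fC(\M)$.
\item A function $f : \fC \to \fD$ induces a restriction functor $f^*$. The category $\WProp(\M)$ has objects $(\fC,P)$, and a map $(\fC,P) \to (\fD,Q)$ is a function $f$ together with a map $P \to f^*Q$.
\end{enumerate}
\end{definition}

\begin{remark}
This agrees with the definition by graphs in \cite{yau,yj}; see \cite{dhr,raynor,ssr}. The entry with inputs $c_1,\ldots,c_m$ and outputs $d_1,\ldots,d_n$ is $P(c_1^+ \cdots c_m^+ d_1^- \cdots d_n^-)$, and every word is isomorphic to one of this form. Consider a wheeled graph with profile $b_0$ and vertex profiles $b_1,\ldots,b_r$. Deleting a neighborhood of each vertex leaves a cobordism $b_0 \to b_1 \otimes \cdots \otimes b_r$, whose circles are the vertexless loops. This is a bijection, and it turns graph substitution into composition.
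\end{remark}

\begin{definition}[\cite{yau}]\label{def:dk}
Let $\M$ be a monoidal model category. The category $\pi_0(P)$ has the colors of $P$ as objects and the sets $\Ho(\M)(\one,P(c^+d^-))$ as hom sets, with composition induced by the linear graph with two vertices. A map $f : P \to Q$ in $\WProp(\M)$ is a \emph{Dwyer-Kan equivalence} if $P \to f^*Q$ is an entrywise weak equivalence and $\pi_0(f)$ is essentially surjective.
\end{definition}

\subsection{Rectifying Model Categories}

Let $\M$ be a combinatorial symmetric monoidal model category. Its underlying $\infty$-category $\V$ is presentably symmetric monoidal, and the localization functor $\gamma : \M \to \V$ is lax symmetric monoidal \cite{ns} (Appendix A).

\begin{definition}\label{def:rectifying}
We call $\M$ \emph{rectifying} if the following hold for each colored operad $O$ in sets.
\begin{enumerate}
\item $\Alg_O(\M)$ has the projective model structure, with entrywise weak equivalences and fibrations.
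\item The functor $\Alg_O(\M) \to \Alg_O(\V)$ induced by $\gamma$ is the localization at the weak equivalences.
\end{enumerate}
\end{definition}

\begin{example}
The category $\Ch(k)$ of unbounded chain complexes is rectifying by \cite{hinich15} (4.1.1), with $\V = \Dk$. The category $\Sp^\Sigma$ of symmetric spectra of simplicial sets, with the positive stable model structure, is rectifying by \cite{ps} (1.1 and 1.3), with $\V = \Sp$. The latter reference also covers $I$-spaces, for which $\V = \cS$.
\end{example}

From now on $\M$ is rectifying, and we usually omit $\gamma$ from the notation.

\subsection{Inverting Color-Preserving Equivalences}

A \emph{$\V$-algebra} is a presentably symmetric monoidal $\infty$-category $\cC$ with a colimit preserving symmetric monoidal functor $u : \V \to \cC$. These form an $\infty$-category $\CAlg_\V$, whose pushouts are relative tensor products.

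For a small symmetric monoidal $\infty$-category $B$, write $\V[B]$ for $\Fun(B^\op,\V)$ with Day convolution. We use the following standard facts \cite{ha} (2.2.6 and 4.8.1).
\begin{itemize}
\item There is a symmetric monoidal Yoneda functor $y : B \to \V[B]$. Restriction along $y$ identifies $\V$-algebra maps $\V[B] \to \cC$ with symmetric monoidal functors $B \to \cC$.
\item Commutative algebras in $\V[B]$ are lax symmetric monoidal functors $B^\op \to \V$, compatibly with restriction in $B$.
\item Restriction $f^*$ along a symmetric monoidal functor $f$ is right adjoint to the $\V$-algebra map $f_!$ that extends $f$.
\end{itemize}
Passing to left adjoints \cite{hhln} makes $\fC \mapsto \V[\Cob_\fC]$ a functor $\Set \to \CAlg_\V$. Let $\cW \to \Set$ be the cocartesian fibration classified by $\fC \mapsto \CAlg(\V[\Cob_\fC])$. It is also the cartesian fibration classified by the functors $f^*$.

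\begin{proposition}\label{prop:W}
The functor $\WProp(\M) \to \cW$ induced by $\gamma$ is the localization at the entrywise weak equivalences that are bijective on colors. Every arrow of $\cW$ is equivalent to the image of an arrow of $\WProp(\M)$.
\end{proposition}

\begin{proof}
The functor is a map of cartesian fibrations over $\Set$. Apply Def.\ \ref{def:rectifying} to the operad underlying $\Cob_\fC^\op$. It shows that on each fiber the functor is the localization at the entrywise weak equivalences. These are preserved by restriction, and the localization of a cartesian fibration at such a class is computed fiberwise \cite{hinich16} (2.1.4). This proves the first assertion.

An arrow of $\cW$ over $f$ is a map $P \to f^*Q$ in a fiber. Choose $P$ cofibrant and $Q$ fibrant in the projective model structures. Then $f^*Q$ is fibrant, so the map is represented by a strict one.
\end{proof}

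\section{Modules over Wheeled Props}\label{sec:modules}

The goal of this section is Prop.\ \ref{prop:E}, which describes $\cW$ in terms of symmetric monoidal $\infty$-categories.

\subsection{Rigidly Generated Algebras}

For a $\V$-algebra $\cC$, write $\Gamma : \cC \to \V$ for the right adjoint of $u$. Write $\cC^\dual$ for the full subcategory of dualizable objects. It is essentially small, since dualizable objects are $\kappa$-compact whenever the unit is.

\begin{definition}\label{def:rigid}
Let $\cC$ be a $\V$-algebra.
\begin{enumerate}
\item $\cC$ has an \emph{atomic unit} if $\Gamma$ preserves colimits and the canonical map $v \otimes \Gamma(x) \to \Gamma(uv \otimes x)$ is an equivalence for all $v \in \V$ and $x \in \cC$.
\item A family of dualizable objects \emph{generates} $\cC$ if the functors $\Gamma(w \otimes -)$ are jointly conservative. Here $w$ runs over the finite, possibly empty, tensor products of members of the family and their duals.
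\item $\cC$ is \emph{rigidly generated} if it has an atomic unit and $\cC^\dual$ generates it. These algebras span a full subcategory $\Rig_\V \subseteq \CAlg_\V$.
\item A \emph{marking} of $\cC \in \Rig_\V$ is a generating set $E$ of equivalence classes of dualizable objects. The pairs $(\cC,E)$, with the $\V$-algebra maps that preserve marked objects, form an $\infty$-category $\Rig_\V^{\mathrm m}$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:2rings}
Let $\V$ be $\Sp$ or $\Dk$. It is generated under colimits by shifts of its unit, so $\cC$ has an atomic unit exactly when its unit is compact. Dualizable objects are then compact. If they generate, they are compact generators, so the compact objects are exactly the dualizable ones and $\cC \simeq \mathrm{Ind}(\cC^\dual)$. Thus $\cC \mapsto \cC^\dual$ identifies $\Rig_{\Sp}$ with the $\infty$-category of rigid $2$-rings. It identifies $\Rig_{\Dk}$ with that of \emph{$k$-linear} rigid $2$-rings, i.e., those under $\Perf(k)$. A family generates $\cC$ exactly when the objects $w$ generate $\cC^\dual$ as a thick subcategory.
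\end{example}

\subsection{Recognizing Module Categories}

We need the following result from \cite{ha} (4.8.4.6 and Section 4.8.5, especially 4.8.5.21).

\begin{theorem}\label{thm:lurie}
Let $\cD$ be a presentably symmetric monoidal $\infty$-category.
\begin{enumerate}
\item The functor $\CAlg(\cD) \to \CAlg_\cD$ given by $A \mapsto \Mod_A(\cD)$ is fully faithful. It has a right adjoint, which sends $F : \cD \to \cC$ to $G(\one)$, where $G$ is the right adjoint of $F$.
\item As $\cD$ varies, these functors form a map of cocartesian fibrations. In particular, $\Mod_A(\cD) \otimes_\cD \cD' \simeq \Mod_{FA}(\cD')$ for each map $F : \cD \to \cD'$.
\end{enumerate}
\end{theorem}

The next lemma is a form of the criterion in \cite{mnn} (5.29).

\begin{lemma}\label{lem:recognition}
Let $B$ be a small symmetric monoidal $\infty$-category in which every object is dualizable. Let $F : \V[B] \to \cC$ be a map of $\V$-algebras with right adjoint $G$. Then
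\begin{equation}\label{eq:G}
(Gx)(b) \simeq \Gamma\bigl(Fy(b)^\vee \otimes x\bigr).
\end{equation}
Moreover, the counit $\Mod_{G\one}(\V[B]) \to \cC$ is an equivalence if and only if $\cC$ has an atomic unit and the objects $Fy(b)$ generate $\cC$.
\end{lemma}

\begin{proof}
Write $\Gamma_0$ for the functor $\Gamma$ of $\V[B]$, so that $\Gamma = \Gamma_0 G$ on $\cC$. The functor $\Gamma_0$ is evaluation at the unit of $B$. Colimits in $\V[B]$, and tensoring with $uv$, are computed entrywise. So $\V[B]$ has an atomic unit. By duality, evaluation at $b$ is $\Gamma_0(y(b)^\vee \otimes -)$.

Consider the projection maps
\[\pi_{z,x} : z \otimes Gx \longrightarrow G(Fz \otimes x).\]
For dualizable $z$ these are equivalences, because both sides represent the functor $\Map(F(- \otimes z^\vee),x)$. Taking $z = y(b)^\vee$ gives \eqref{eq:G}. It follows that $G$ is conservative exactly when the objects $Fy(b)$ generate, and that $G$ preserves colimits exactly when $\Gamma$ does.

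If the counit is an equivalence, then $G$ is the forgetful functor from modules. So it is conservative, it preserves colimits, and every $\pi_{z,x}$ is an equivalence. This gives both conditions.

Conversely, assume both conditions. We claim that every $\pi_{z,x}$ is an equivalence. The objects $z$ for which this holds for all $x$ are closed under colimits and tensor products, and they include each $y(b)$. Since the objects $uv \otimes y(b)$ generate $\V[B]$ under colimits, it suffices to treat $z = uv$. The composite
\[v \otimes \Gamma_0 Gx \longrightarrow \Gamma_0(z \otimes Gx) \longrightarrow \Gamma_0 G(Fz \otimes x)\]
and its first map are equivalences, because $\cC$ and $\V[B]$ have atomic units. So $\Gamma_0(\pi_{z,x})$ is an equivalence for all $x$. For dualizable $w$, factoring $\pi_{w \otimes z,x}$ in two ways identifies $w \otimes \pi_{z,x}$ with $\pi_{z,Fw \otimes x}$. Taking $w = y(b)^\vee$ shows that $\pi_{z,x}$ is an equivalence at each $b$. This proves the claim.

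By the Barr-Beck theorem, both $\cC$ and $\Mod_{G\one}(\V[B])$ are monadic over $\V[B]$. The comparison map of monads is $\pi_{-,\one}$, which is an equivalence. So the counit is an equivalence \cite{ha} (4.7.3.16).
\end{proof}

\subsection{Strict Objects}

\begin{definition}
Let $\cC$ be a symmetric monoidal $\infty$-category. A \emph{strict object} of $\cC$ is a symmetric monoidal functor $\Cob \to \cC$. Its \emph{underlying object} is its value at the positive point. The space of strict objects is denoted by $T(\cC)$. An object is \emph{strictifiable} if it is equivalent to the underlying object of a strict object.
\end{definition}

\begin{definition}
Let $\cE$ be the $\infty$-category of triples $(\fC,\cC,\tau)$ in which $\fC$ is a set, $\cC \in \Rig_\V$, and $\tau : \fC \to T(\cC)$ is a family of strict objects whose underlying objects generate $\cC$. It is a full subcategory of the comma $\infty$-category of the functors $\Set \to \cS$ and $T : \CAlg_\V \to \cS$.
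\end{definition}

\begin{proposition}\label{prop:E}
There is an equivalence $\cW \simeq \cE$ over $\Set$. It sends $(\fC,P)$ to
\[\Mod(P) := \Mod_P\bigl(\V[\Cob_\fC]\bigr),\]
with the strict objects given by the symmetric monoidal functor $b \mapsto X_b := P \otimes y(b)$.
\end{proposition}

\begin{proof}
Pull back Theorem \ref{thm:lurie} along $\fC \mapsto \V[\Cob_\fC]$. This gives a map of cocartesian fibrations over $\Set$, from $\cW$ to the $\infty$-category of pairs $(\fC, \V[\Cob_\fC] \to \cC)$. It is fully faithful on fibers, hence fully faithful.

The category $\Cob_\fC$ is the coproduct of $\fC$ copies of $\Cob$ among symmetric monoidal $\infty$-categories. Indeed, for finite $\fC$ it is equivalent to their product, which is also their coproduct. The general case follows by taking a filtered union. Hence $\fC \mapsto \V[\Cob_\fC]$ preserves coproducts, and
\[\Map_{\CAlg_\V}\bigl(\V[\Cob_\fC],\cC\bigr) \simeq \Map\bigl(\fC,T(\cC)\bigr)\]
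naturally in both variables. So the $\infty$-category of pairs is the comma $\infty$-category above. By Lemma \ref{lem:recognition} the essential image of $\cW$ is $\cE$.
\end{proof}

\begin{definition}\label{def:morita}
Let $(\fC,P)$ be a wheeled prop in $\M$.
\begin{enumerate}
\item Write $X_c = X_{c^+}$ for $c \in \fC$. The classes of these objects form a marking $E_P$ of $\Mod(P)$.
\item For $\M = \Sp^\Sigma$ or $\Ch(k)$, put $\Perf(P) = \Mod(P)^\dual$.
\item A map $f$ in $\WProp(\M)$ is a \emph{Morita equivalence} if $\Mod(f)$ is an equivalence.
\end{enumerate}
\end{definition}

Part (2) of the next lemma shows that this agrees with the definition in the introduction.

\begin{lemma}\label{lem:equivalences}
Let $f : (\fC,P) \to (\fD,Q)$ be a map in $\WProp(\M)$.
\begin{enumerate}
\item We have $\Gamma(X_a^\vee \otimes X_b) \simeq P(a \otimes b^\vee)$ for all words $a$ and $b$, and composition is given by the operations of $P$. In particular, $c \mapsto X_c$ is a fully faithful functor from $\pi_0(P)$ to the homotopy category of $\Mod(P)$.
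\item $f$ is a Morita equivalence if and only if it is an entrywise weak equivalence and the objects $X_{f(c)}$ generate $\Mod(Q)$.
\item $f$ is a Dwyer-Kan equivalence if and only if it is a Morita equivalence and $\Mod(f)$ maps $E_P$ onto $E_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula in (1) is \eqref{eq:G} with $x = \one$. Under it, a map $X_a \to X_b$ corresponds to a map $y(a \otimes b^\vee) \to P$. Its composite with a map $X_b \to X_e$ corresponds to
\[y(a \otimes e^\vee) \longrightarrow y(a \otimes b^\vee) \otimes y(b \otimes e^\vee) \longrightarrow P \otimes P \longrightarrow P,\]
where the first map is the coevaluation of $b$. This is the operation of the graph with two vertices joined along $b$.

For (2), factor $\Mod(f)$ as $\Mod(P) \to \Mod(f^*Q) \to \Mod(Q)$. The second map is the counit for the composite $\V[\Cob_\fC] \to \V[\Cob_\fD] \to \Mod(Q)$. If the two conditions hold, then both maps are equivalences, the second one by Lemma \ref{lem:recognition}. Conversely, suppose $\Mod(f)$ is an equivalence. Then it sends generators to generators. The right adjoint in Theorem \ref{thm:lurie} sends it to the map $P \to f^*Q$, which is therefore an equivalence.

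By (1), $\pi_0(f)$ is essentially surjective exactly when $E_P$ maps onto $E_Q$. In that case the objects $X_{f(c)}$ generate $\Mod(Q)$. So (3) follows from (2).
\end{proof}

\section{Strictifiable Objects}\label{sec:strict}

In this section we determine which objects are strictifiable. Here $\cC$ is any presentably symmetric monoidal $\infty$-category, and $\End(\one) = \Map_\cC(\one,\one)$ is an $E_\infty$-monoid under the tensor product.

\subsection{The Obstruction}

Let $\Bord$ be the symmetric monoidal $\infty$-category of oriented $1$-dimensional bordisms. Its mapping spaces are disjoint unions of classifying spaces of diffeomorphism groups, and its homotopy category is $\Cob$. The cobordism hypothesis in dimension one \cite{harpaz,tft} states that evaluation at the positive point identifies the space of symmetric monoidal functors out of $\Bord$ with the space of dualizable objects of the target.

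The monoid
\[\bbF = \Bord(\varnothing,\varnothing)\]
is the free $E_\infty$-monoid on $B\mathrm{Diff}^+(S^1) \simeq BS^1$, and $\pi_0\bbF = \bbN = \Cob(\varnothing,\varnothing)$. So a dualizable object $X$ determines an $E_\infty$-map $\bbF \to \End(\one)$, or equivalently a map $\dim(X) : BS^1 \to \End(\one)$. Symmetric monoidal functors preserve this construction.

\begin{theorem}\label{thm:obstruction}
The fiber of $T(\cC) \to (\cC^\dual)^\simeq$ over $X$ is the space of extensions of the $E_\infty$-map $\bbF \to \End(\one)$ determined by $X$ along $\bbF \to \bbN$. In particular, whether $X$ is strictifiable depends only on the homotopy class of $\dim(X)$.
\end{theorem}

\begin{proof}
We work over the base $\cS$. Let $q : \Bord \to \Cob$ be the canonical functor. It is essentially surjective, so Lemma \ref{lem:recognition} gives
\[\cS[\Cob] \simeq \Mod_A(\cS[\Bord]), \qquad A = q^*\one = \Cob(q(-),\varnothing).\]
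Let $\cS[\Bord] \to \cC$ classify $X$, and let $G$ be its right adjoint. By Theorem \ref{thm:lurie}, the fiber in question is the space of commutative algebra maps $A \to G\one$.

The functor $u : \cS \to \cS[\Bord]$ is left adjoint to evaluation at $\varnothing$. The counit of this adjunction gives a map of commutative algebras
\[\one \otimes_{u\bbF} u\bbN \longrightarrow A,\]
whose domain is a pushout. Its value at $b$ is the map
\[\Bord(b,\varnothing) \otimes_\bbF \bbN \longrightarrow \Cob(b,\varnothing),\]
where $\bbF$ acts by disjoint union. A bordism $b \to \varnothing$ consists of a closed manifold and of arcs that match the positive points of $b$ with the negative ones. The diffeomorphism group of an arc relative to its boundary is contractible. So $\Bord(b,\varnothing)$ is the free $\bbF$-space on the set of matchings, while $\Cob(b,\varnothing)$ is the free $\bbN$-set on the same set. Hence the map is an equivalence.

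Since $\one$ is the initial commutative algebra and $(G\one)(\varnothing) = \End(\one)$, the space of maps $A \to G\one$ is now the fiber of
\[\Map_{E_\infty}\bigl(\bbN,\End(\one)\bigr) \longrightarrow \Map_{E_\infty}\bigl(\bbF,\End(\one)\bigr)\]
over the map determined by $X$.
\end{proof}

\subsection{The Stable Case}

The first assertion below is a weak form of the additivity of circle-equivariant traces; compare \cite{hoyois}. We give a direct proof.

\begin{proposition}\label{prop:K0}
Suppose $\cC$ is stable. Then the homotopy class of $\dim(X)$ depends only on $[X] \in K_0(\cC^\dual)$. Every dualizable object with class $0$ or $[\one]$ is strictifiable. In particular, $X \oplus \Sigma X$ is strictifiable for each dualizable $X$.
\end{proposition}

\begin{proof}
Let $A = \one[t]$ and $A' = \one[t^{\pm 1}]$ be the commutative algebras in $\cC$ obtained from the discrete monoids $\bbN$ and $\bbZ$. The map $A \to A'$ has a retraction in $\cC$, so
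\[\Map(\one,A) \longrightarrow \Map(\one,A')\]
has a retraction as a map of spaces. There is also an algebra map $\epsilon : A \to \one$ with $t \mapsto 0$. It comes from the map of pointed monoids $\bbN_+ \to S^0$ that sends each positive integer to the base point.

Let $g : Z \to X$ be a map in $\cC^\dual$. Consider the dualizable $A$-modules
\[K = \cofib\bigl(t \otimes g : A \otimes Z \to A \otimes X\bigr) \quad\text{and}\quad K' = A \otimes \cofib(g).\]
Their dimensions are maps $BS^1 \to \Map(\one,A)$. The two modules become equivalent over $A'$, where $t$ is invertible. By the retraction, $\dim(K)$ and $\dim(K')$ are already homotopic. Base change along $\epsilon$ gives
\[\dim(X \oplus \Sigma Z) \simeq \dim(\cofib(g)).\]
In other words, $\dim(Y) \simeq \dim(X \oplus W)$ for each cofiber sequence $X \to Y \to W$ in $\cC^\dual$.

The equivalence relation on objects generated by these pairs $Y \sim X \oplus W$ is compatible with direct sums. The quotient monoid is a group because $X \oplus \Sigma X \sim 0$, so it is $K_0(\cC^\dual)$. This proves the first assertion.

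Every dualizable object of an ordinary symmetric monoidal category is strictifiable, since $\Cob$ is the homotopy category of $\Bord$. The objects $0$ and $\one$ are images of dualizable objects under the symmetric monoidal functor from finite pointed sets, with the smash product, to $\cC$. So they are strictifiable. The remaining assertions follow from Theorem \ref{thm:obstruction}.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}[Characteristic Zero]\label{ex:charzero}
Let $\cC$ be a $\Dk$-algebra, and put $R = \Gamma(\one)$. An $E_\infty$-map from a monoid $\Lambda$ to $\End(\one)$ is a map of commutative algebras from the chains $k[\Lambda]$ to $R$. The map $\bbF \to \bbN$ factors through the free $E_\infty$-monoid $\coprod_n B\Sigma_n$ on a point, whose chains are equivalent to $k[\bbN]$. So the fiber in Theorem \ref{thm:obstruction} is the space of factorizations of $\dim(X)$ through a point.

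Since $k[BS^1] \simeq \bigoplus_{i \geq 0} \Sigma^{2i}k$, the map $\dim(X)$ has components
\[\dim_i(X) \in \pi_{2i}R, \qquad i \geq 0.\]
The fiber is the space of nullhomotopies of the components with $i \geq 1$. It is nonempty exactly when these classes vanish. In that case it is equivalent to $\prod_{i \geq 1} \Omega^{\infty+2i+1}R$. In particular, if $\pi_jR = 0$ for $j \geq 2$, then $T(\cC) \simeq (\cC^\dual)^\simeq$.

The obstruction does occur. For $\cC = \Dk[\Bord]$, the ring $\pi_*R = H_*(\bbF;k)$ is polynomial on the classes $\dim_i$ of the positive point. So that object is not strictifiable.
\end{example}

\begin{example}[Finite Spectra]
A finite spectrum $X$ is strictifiable if and only if its Euler characteristic $n$ is $0$ or $1$. Sufficiency is Prop.\ \ref{prop:K0}, because the Euler characteristic identifies $K_0$ with $\bbZ$.

Conversely, suppose an $E_\infty$-map $\bbN \to \End(\one)$ sends the generator to $n$. The second power operation of $n$ is a map $B\Sigma_2 \to \End(\one)$ that factors through $\bbN$, so it is homotopic to a constant. Its image in complex $K$-theory is the tensor square of $n$ in $R(\Sigma_2) \subseteq KU^0(B\Sigma_2)$ \cite{atiyah}. This virtual representation has character values $n^2$ and $n$, and it must be a multiple of the trivial one. So $n^2 = n$.
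\end{example}

\section{Homotopy Theory of Wheeled Props}\label{sec:homotopy}

We now identify the localizations of $\WProp(\M)$ at the Dwyer-Kan equivalences and at the Morita equivalences.

\subsection{A Criterion for Localizations}

The following criterion is a version of \cite{hinich16} (1.3.6).

\begin{lemma}\label{lem:localization}
Let $p : \cE' \to \cB$ be a functor of $\infty$-categories. Suppose that, for each $n \geq 0$, every fiber of $\Fun([n],\cE') \to \Fun([n],\cB)$ is weakly contractible. Then $p$ is the localization at the class $W$ of maps that it inverts.
\end{lemma}

\begin{proof}
Let $\Fun([n],\cE')^W$ be the subcategory of natural transformations with components in $W$. By \cite{mazelgee} (3.8), $\cE'[W^{-1}]$ is naturally the $\infty$-category associated to the simplicial space $[n] \mapsto |\Fun([n],\cE')^W|$. The functor
\[\Fun([n],\cE')^W \longrightarrow \Fun([n],\cB)^\simeq\]
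has an $\infty$-groupoid as its target and has weakly contractible fibers. So it is a weak homotopy equivalence, and the simplicial space is the complete Segal space of $\cB$.
\end{proof}

\subsection{The Comparison Theorems}

\begin{theorem}\label{thm:dk}
Let $\M$ be a rectifying model category.
\begin{enumerate}
\item The assignment $P \mapsto (\Mod(P),E_P)$ induces a fully faithful functor from the localization of $\WProp(\M)$ at the Dwyer-Kan equivalences to $\Rig_\V^{\mathrm m}$. Its essential image consists of the pairs $(\cC,E)$ in which every marked object is strictifiable.
\item The assignment $P \mapsto \Mod(P)$ induces a fully faithful functor from the localization of $\WProp(\M)$ at the Morita equivalences to $\Rig_\V$. Its essential image consists of the algebras generated by their strictifiable objects.
\end{enumerate}
\end{theorem}

\begin{proof}
In either case let $\cB$ be the full subcategory claimed to be the essential image. There is a functor $p : \cE \to \cB$ that forgets $\fC$ and $\tau$. In case (1) it records the classes of the underlying objects of $\tau$ as the marking. We check that $p$ satisfies the hypothesis of Lemma \ref{lem:localization}.

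Fix a diagram $\cC_0 \to \cdots \to \cC_n$ in $\cB$, with markings $E_i$ in case (1). The fiber over it is a full subcategory
\[\mathcal{F} \subseteq \Fun([n],\cS)_{/T(\cC_\bullet)}.\]
Its objects are the diagrams of sets $\fC_\bullet \to T(\cC_\bullet)$ that satisfy the following condition for each $i$.
\begin{itemize}
\item In case (1), the underlying objects of $\fC_i$ represent exactly the classes in $E_i$.
\item In case (2), the underlying objects of $\fC_i$ generate $\cC_i$.
\end{itemize}

By the definition of $\cB$, for each $i$ there is a set $S_i \to T(\cC_i)$ that satisfies the condition at $i$. The diagram freely generated by these sets has $\fC_j = S_0 \amalg \cdots \amalg S_j$ and maps to $T(\cC_\bullet)$. It lies in $\mathcal{F}$; in case (1) this uses that the functors preserve markings. So $\mathcal{F}$ has an object $x$. Moreover, $\mathcal{F}$ is closed under binary coproducts. The natural transformations
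\[\mathrm{Id} \longrightarrow (- \amalg x) \longleftarrow x\]
show that $\mathcal{F}$ is weakly contractible. Thus $p$ is the localization at the maps that it inverts.

It remains to compose $p$ with the localization $\WProp(\M) \to \cW \simeq \cE$ of Prop.\ \ref{prop:W} and Prop.\ \ref{prop:E}. Let $W$ be the class of strict maps inverted by the composite. It consists of the Dwyer-Kan equivalences in case (1), by Lemma \ref{lem:equivalences}, and of the Morita equivalences in case (2). By Prop.\ \ref{prop:W}, each arrow inverted by $p$ is equivalent to the image of a map in $W$. So a functor on $\WProp(\M)$ inverts $W$ exactly when it factors through $\cE$ and the induced functor inverts all arrows inverted by $p$. Hence $\cB$ is the localization at $W$.
\end{proof}

\begin{theorem}\label{thm:morita}
Let $\M$ be a stable rectifying model category. Then $P \mapsto \Mod(P)$ identifies the localization of $\WProp(\M)$ at the Morita equivalences with $\Rig_\V$. For $\M = \Sp^\Sigma$ (resp., $\Ch(k)$), the functor $\Perf$ identifies this localization with the $\infty$-category of rigid $2$-rings (resp., $k$-linear rigid $2$-rings).
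\end{theorem}

\begin{proof}
Each $\cC \in \Rig_\V$ is stable because $\V$ is. Each dualizable object $X$ is a retract of $X \oplus \Sigma X$, which is strictifiable by Prop.\ \ref{prop:K0}. Since the dualizable objects generate $\cC$, so do the strictifiable ones. Now apply Theorem \ref{thm:dk}(2) and Example \ref{ex:2rings}.
\end{proof}

\begin{example}[One Color]
A rigid $2$-ring is of the form $\Perf(P)$ for a one-colored wheeled prop $P$ if and only if it is generated, in the sense of Example \ref{ex:2rings}, by finitely many objects. Indeed, let $X$ be their direct sum, choose a strict object with underlying object $X \oplus \Sigma X$, and apply Prop.\ \ref{prop:E}. So the dg wheeled props of \cite{mms} account for all finitely generated $k$-linear rigid $2$-rings.
\end{example}

\begin{remark}
The targets in Theorem \ref{thm:dk} depend only on $\V$. So rectifying model categories with equivalent underlying symmetric monoidal $\infty$-categories have equivalent Dwyer-Kan homotopy theories of wheeled props. This is the kind of invariance considered in \cite{yau} (Section 7).
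\end{remark}

\subsection{Application to Algebras}

A family $V = (V_c)_{c \in \fC}$ of finite-dimensional complexes has an endomorphism wheeled prop $\End_V$ in $\Ch(k)$. A $P$-algebra structure on $V$ is a map $P \to \End_V$ in $\WProp_\fC(\Ch(k))$. Homotopy invariance of algebras is proved for props in \cite{fresse,jy}, and homotopy transfer for wheeled props is discussed in \cite{merkulov}. We can now describe the whole space of algebra structures.

\begin{corollary}
Let $P$ be a $\fC$-colored dg wheeled prop. The derived mapping space from $P$ to $\End_V$ in $\WProp_\fC(\Ch(k))$ is the fiber over $V$ of the map
\[\Map_{\Rig_{\Dk}}\bigl(\Mod(P),\Dk\bigr) \longrightarrow \prod_{c \in \fC} \Perf(k)^\simeq\]
that evaluates at the objects $X_c$. In particular, it depends only on the quasi-isomorphism types of the complexes $V_c$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:equivalences}(1) to $\End_V$. The graded maps among $\one$ and $X_c$ are the graded linear maps among $k$ and $H_*(V_c)$, with the usual composition. A homogeneous basis of $H_*(V_c)$ and its dual basis exhibit $X_c$ as a finite sum of shifts of $\one$. So $\Mod(\End_V)$ is compactly generated by its unit, whose endomorphism algebra is $k$. Hence it is equivalent to $\Dk$, with $X_c$ corresponding to $V_c$.

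By Prop.\ \ref{prop:E}, the mapping space is therefore a fiber of the restriction map from $\Map(\Mod(P),\Dk)$ to $\prod_\fC T(\Dk)$. Finally, $T(\Dk) \simeq \Perf(k)^\simeq$ by Example \ref{ex:charzero}.
\end{proof}

\section{Model Category Structures}\label{sec:model}

In this section $\M$ is $\Ch(k)$ or $\Sp^\Sigma$. Its set $I$ of generating cofibrations consists of the inclusions $S^{q-1} \to D^q$, or of the maps $F_m(\partial\Delta^q_+) \to F_m(\Delta^q_+)$ with $m \geq 1$. In both cases weak equivalences are closed under coproducts and filtered colimits. A monomorphism and its cokernel form a cofiber sequence in $\V$.

\subsection{Generating Cofibrations}

The next definition follows \cite{yau}.

\begin{definition}
Let $U$ be the initial one-colored wheeled prop, so a map $U \to P$ is a color of $P$. For $K \in \M$ let $C_{m,n}K$ be the wheeled prop with $m+n$ colors that is free on $K$, placed in the entry with the first $m$ colors as inputs and the others as outputs. Define
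\[I^\circlearrowright = \{\varnothing \to U\} \cup \{C_{m,n}(i) : i \in I,\ m,n \geq 0\},\]
where $\varnothing$ is the initial wheeled prop.
\end{definition}

A map has the right lifting property with respect to $I^\circlearrowright$ exactly when it is surjective on colors and is an entrywise trivial fibration. Note that $\Mod(U) \simeq \V[\Cob]$. Below we regard $\fC$-colored wheeled props as commutative monoids in $\Fun(\Cob_\fC^\op,\M)$ under Day convolution.

\begin{lemma}\label{lem:leftproper}
The projective model structure on $\WProp_\fC(\M)$ is left proper.
\end{lemma}

\begin{proof}
The generating cofibrations are the maps $\Sym(y(b) \otimes i)$ for words $b$ and maps $i : K \to L$ in $I$. Weak equivalences are closed under filtered colimits and retracts. So it suffices to show that pushing out along such a map preserves weak equivalences between objects $P$ under its domain.

The pushout has the usual filtration $P = P_0 \to P_1 \to \cdots$, in which $P_{n-1} \to P_n$ is a pushout in $\Fun(\Cob_\fC^\op,\M)$ of $P \otimes (y(b) \otimes i)^{\square n}/\Sigma_n$ \cite{white} (Appendix B). Here $\square$ is the pushout product. Since $y(b)$ is dualizable, the value of this map at a word $a$ is
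\[N \otimes_{\Sigma_n} i^{\square n}, \qquad N = P\bigl(a \otimes (b^\vee)^{\otimes n}\bigr).\]
By induction on $n$, it suffices to show that this is a monomorphism and that its cokernel $N \otimes_{\Sigma_n} (L/K)^{\otimes n}$ preserves weak equivalences in $N$. For $\Ch(k)$ both statements hold because tensor products and coinvariants are exact.

For symmetric spectra, use the formula
\[(N \wedge F_{mn}Z)_r = (\Sigma_r)_+ \wedge_{\Sigma_{r-mn}} N_{r-mn} \wedge Z\]
for a pointed simplicial set $Z$. It shows that the map is a monomorphism. Since $m \geq 1$, the group $\Sigma_n$ acts freely on $\Sigma_r/\Sigma_{r-mn}$, so the orbits in the cokernel are homotopy orbits. Both homotopy orbits and smashing with the cofibrant spectrum $(L/K)^{\wedge n}$ preserve stable equivalences \cite{hss} (5.3.10).
\end{proof}

\begin{lemma}\label{lem:newcolors}
For an inclusion $j : \fC \to \fD$, the left adjoint $j_! : \WProp_\fC(\M) \to \WProp_\fD(\M)$ of $j^*$ preserves weak equivalences. Hence it agrees with its left derived functor.
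\end{lemma}

\begin{proof}
The functor $j_!$ is left Kan extension, and $\Cob_\fD \simeq \Cob_\fC \times \Cob_{\fD \setminus \fC}$. For words $a$ in $\fC$ and $b$ in $\fD \setminus \fC$, it follows that $(j_!P)(a \otimes b)$ is a coproduct of copies of $P(a)$ indexed by $\Cob_{\fD \setminus \fC}(b,\varnothing)$.
\end{proof}

\begin{lemma}\label{lem:pushouts}
The functor $\Mod : \WProp(\M) \to \CAlg_\V$ preserves the pushout of a map in $I^\circlearrowright$ along an arbitrary map.
\end{lemma}

\begin{proof}
The coproduct of $(\fC,P)$ and $U$ is $j_!P$, where $j$ adds one color. By Lemma \ref{lem:newcolors} and Theorem \ref{thm:lurie}(2),
\[\Mod(j_!P) \simeq \Mod(P) \otimes_{\V[\Cob_\fC]} \V[\Cob_{\fC \amalg \ast}] \simeq \Mod(P) \otimes_\V \Mod(U).\]

Next let $A \to B$ be $C_{m,n}(i)$, and let $g : A \to (\fC,P)$ be any map. The pushout $P'$ is the pushout in $\WProp_\fC(\M)$ of $g_!A \to g_!B$ along $g_!A \to P$. Here $g_!$ agrees with its derived functor, because $A$ and $B$ are cofibrant for their set of colors. By Lemma \ref{lem:leftproper} this is a homotopy pushout. The functor $\Mod$ is a left adjoint for fixed colors and commutes with base change (Theorem \ref{thm:lurie}). Therefore
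\[\Mod(P') \simeq \Mod(P) \otimes_{\Mod(g_!A)} \Mod(g_!B) \simeq \Mod(P) \otimes_{\Mod(A)} \Mod(B). \qedhere\]
\end{proof}

\begin{lemma}\label{lem:filtered}
The category $\WProp(\M)$ is locally presentable. The functor $P \mapsto \Perf(P)$ to small idempotent complete stable $\infty$-categories and the functor $P \mapsto E_P$ to sets preserve filtered colimits.
\end{lemma}

\begin{proof}
The categories $\WProp_\fC(\M)$ are locally presentable, and the restriction functors are right adjoints. So $\WProp(\M)$ is cocomplete. The functor $\fC \mapsto \WProp_\fC(\M)$ takes filtered colimits of sets to limits, so its Grothendieck construction is accessible \cite{mp} (5.3.4).

A filtered colimit $P = \colim P_i$ has the colimit of the color sets as its colors. If a word $b$ is the image of a word $b_i$ at stage $i$, then $P(b) = \colim_{j \geq i} P_j(b_j)$, where $b_j$ is the image of $b_i$. Consider the functor $\colim \Perf(P_i) \to \Perf(P)$. Both sides are generated as thick subcategories by the objects $X_b$. Mapping spectra in the domain are filtered colimits of mapping spectra, so by Lemma \ref{lem:equivalences}(1) the functor is fully faithful on these generators. Hence it is an equivalence.

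Since the unit of $\V$ is compact, $\pi_0(P) = \colim \pi_0(P_i)$. The set $E_P$ is the set of isomorphism classes in $\pi_0(P)$, which gives the last assertion.
\end{proof}

\subsection{Dwyer-Kan and Morita Model Structures}

We use the following form of Smith's theorem from \cite{htt} (A.2.6.13 in the printed edition).

\begin{theorem}\label{thm:smith}
Let $J$ be a set of maps and $W$ a class of maps in a locally presentable category. Assume the following.
\begin{enumerate}
\item $W$ contains the isomorphisms, has the $2$-out-of-$3$ property, is closed under filtered colimits, and is generated under filtered colimits by a set.
\item For $A \to B$ in $J$, any map $A \to P$, and $P \to Q$ in $W$, the map $P \amalg_A B \to Q \amalg_A B$ is in $W$.
\item Every map with the right lifting property with respect to $J$ is in $W$.
\end{enumerate}
Then there is a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $J$.
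\end{theorem}

\begin{theorem}\label{thm:model}
The category $\WProp(\M)$ has two left proper combinatorial model structures with generating cofibrations $I^\circlearrowright$. Their weak equivalences are the Dwyer-Kan equivalences and the Morita equivalences, respectively.
\end{theorem}

\begin{proof}
We check the conditions of Theorem \ref{thm:smith}. The Morita equivalences are the maps inverted by $\Perf$. By Lemma \ref{lem:equivalences}(3), the Dwyer-Kan equivalences are the maps inverted by $P \mapsto (\Perf(P),E_P)$. These functors preserve filtered colimits by Lemma \ref{lem:filtered}, and their targets are presentable \cite{bgt}. So each class is closed under filtered colimits and spans an accessible subcategory of the arrow category \cite{htt} (5.4.6.6). This gives (1).

For (2), write $P' \to Q'$ for the induced map. By Lemma \ref{lem:pushouts} and the pasting law, $\Mod(P') \to \Mod(Q')$ is a pushout of $\Mod(P) \to \Mod(Q)$. So $P' \to Q'$ is a Morita equivalence. Each color of $Q'$ comes from $P'$ or from $Q$. Hence $E_{P'} \to E_{Q'}$ is surjective whenever $E_P \to E_Q$ is, which settles the Dwyer-Kan case.

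For (3), an entrywise trivial fibration that is surjective on colors is a Dwyer-Kan equivalence, and hence also a Morita equivalence.
\end{proof}

\subsection{Fibrant Objects}

Write $[U,P]$ for the set of maps in the homotopy category of either model structure. By Theorem \ref{thm:dk}, it is $\pi_0 T(\Mod(P))$ in the Morita case. In the Dwyer-Kan case it is the subset of strict objects whose underlying object is marked.

\begin{theorem}\label{thm:fibrant}
In either model structure, $(\fC,P)$ is fibrant if and only if $P$ is entrywise fibrant and the map $\fC \to [U,P]$ is surjective.
\end{theorem}

\begin{proof}
Suppose $P$ is fibrant. Since $U$ is cofibrant, $\fC \to [U,P]$ is surjective. Each generating cofibration of $\WProp_\fC(\M)$ is a pushout of a map in $I^\circlearrowright$. So the trivial cofibrations of $\WProp_\fC(\M)$ are trivial cofibrations in $\WProp(\M)$. Color-preserving maps to $P$ extend along them, and the extensions preserve colors. Thus $P$ is entrywise fibrant.

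Conversely, assume the two conditions. Choose a trivial cofibration $j : (\fC,P) \to (\fD,Q)$ with $Q$ fibrant. It suffices to construct a retraction of $j$. Like every cofibration, $j$ is injective on colors. Lifting against color-preserving trivial fibrations shows that $j_!P \to Q$ is a cofibration in $\WProp_\fD(\M)$.

Identify $\Mod(P)$ with $\Mod(Q)$ by means of $j$. Since $[U,P] \cong [U,Q]$, the strict object of each color $d \in \fD \setminus \fC$ is equivalent to that of some color $\rho(d) \in \fC$. Extend $\rho$ by the identity on $\fC$. These choices define a retraction of $j$ in $\cE \simeq \cW$ lying over $\rho$. By Lemma \ref{lem:newcolors}, this means that the canonical map $j_!P \to \rho^*P$ extends over $Q$ in the homotopy category of $\WProp_\fD(\M)$.

The object $\rho^*P$ is fibrant there. In a left proper model category, a map to a fibrant object that extends along a cofibration in the homotopy category also extends strictly; see \cite{htt} (A.2.3.1) and \cite{hirschhorn} (13.2.1). By Lemma \ref{lem:leftproper} we obtain a strict extension $Q \to \rho^*P$, which is a retraction of $j$.
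\end{proof}

\begin{example}\label{ex:notfibrant}
Let $\M = \Ch(k)$ and $P = U \otimes \Lambda$, where $\Lambda$ is the exterior algebra on one generator of homological degree $3$. Then $U(\varnothing) = k[t]$ and $P(\varnothing) = k[t] \otimes \Lambda$. Let $X \in \Mod(P)$ be the object of the only color. By Example \ref{ex:charzero}, the fiber of $T(\Mod(P))$ over $X$ has $H_3(P(\varnothing)) \cong k[t]$ as its set of components. In the Dwyer-Kan localization, $[U,P]$ is the set of orbits of $\pi_0\mathrm{Aut}(X)$ on this set.

The group $\pi_0\mathrm{Aut}(X) = k[t]^\times$ comes from $\Mod(U)$, where every dualizable object has a contractible space of strictifications. So it fixes the component given by the color of $P$. Hence $[U,P]$ has more than one element, although there is only one strict map $U \to P$.

It follows that no model structure with the Dwyer-Kan equivalences has $U$ cofibrant and $P$ fibrant. This contradicts the main theorem of \cite{yau} (Section 6.5) for dg wheeled props. The proof there uses the isofibration axiom of \cite{yau} (Section 6.3), which fails in $\Ch(k)$. For instance, $k[x] \to k[x]/(x^2-1)$ is a surjection of one-object dg categories along which the isomorphism $x$ does not lift to an isomorphism.
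\end{example}

\subsection{Application to Wheeled Properads and Wheeled Operads}

Wheeled properads are defined by connected wheeled graphs, and wheeled operads by those in which each vertex has at most one output \cite{yj}. Def.\ \ref{def:dk} applies to both.

\begin{corollary}\label{cor:properads}
The categories of all wheeled properads and of all wheeled operads in $\Ch(k)$ have left proper combinatorial model structures whose weak equivalences are the Dwyer-Kan equivalences. The trivial fibrations are the entrywise trivial fibrations that are surjective on colors.
\end{corollary}

\begin{proof}
Both categories are locally presentable, as in Lemma \ref{lem:filtered}. Let $J$ be the analogue of $I^\circlearrowright$, and let $L$ be the left adjoint of the forgetful functor from wheeled props. It preserves colors and sends $J$ into $I^\circlearrowright$. Horizontal composition gives a natural map
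\[\Sym\bigl(P(\varnothing)\bigr) \otimes \bigoplus P(b_1) \otimes \cdots \otimes P(b_r) \longrightarrow (LP)(b).\]
The sum runs over the partitions of the letters of $b$ into nonempty blocks $b_i$, and missing entries of $P$ count as zero. For free $P$ this map is an isomorphism, by decomposing a graph into its components. For fixed colors both sides preserve reflexive coequalizers, so it is always an isomorphism.

Since $k$ has characteristic zero, $L$ preserves entrywise quasi-isomorphisms. It also reflects them, because $P(b)$ is a natural summand of $(LP)(b)$. Hence $f$ is a Dwyer-Kan equivalence if and only if $Lf$ is one and $\pi_0(f)$ is bijective on isomorphism classes. Condition (1) of Theorem \ref{thm:smith} follows as in Theorem \ref{thm:model}.

In condition (2), applying $L$ and Theorem \ref{thm:model} shows that $P' \to Q'$ is an entrywise quasi-isomorphism. It is essentially surjective on $\pi_0$ because each color of $Q'$ comes from $P'$ or from $Q$. Condition (3) is immediate.
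\end{proof}

\end{document}
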